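\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\E{\operatorname{E}}
\def\GL{\operatorname{GL}}
\def\Spin{\operatorname{Spin}}
\def\Sym{\operatorname{Sym}}
\def\Sq{\operatorname{Sq}}
\def\Pf{\operatorname{Pf}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hY}{\widehat{Y}}

\begin{document}

\title[The mod 2 cohomology of $B\E_8$]{Elementary abelian 2-subgroups and the mod 2 cohomology of $B\E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mod 2 cohomology of $B\E_8$ has non-zero nilpotent elements, so it is not detected on elementary abelian 2-subgroups. We also prove that it is not generated over the Steenrod algebra by its class of degree 4 and the Stiefel--Whitney classes of representations. This disproves a conjecture of Mimura and Nishimoto.
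\end{abstract}

\maketitle

\section{Introduction}

The mod 2 cohomology $H^*(BG)$ of a compact Lie group $G$ is \emph{detected} on a family of subgroups if restriction to these subgroups is injective. By Quillen's theorem \cite{Q1}, it is detected on elementary abelian 2-subgroups if and only if it has no non-zero nilpotent element. This link with topology is one of the main reasons for classifying such subgroups. For $\E_8$, Griess \cite{Gr2} found the maximal ones, which have ranks 8 and 9, and Yu \cite{Yu} listed all conjugacy classes.

The ring $H^*(BG)$ is known for every simply connected compact simple group except $\E_8$ (cf.\ \cite{Bo}, \cite{Q2}, \cite{KM}, \cite{KMS}). Kono and Yagita \cite{KY} found nilpotent classes for $\Spin(11)$ and $\E_7$, and Kameko \cite{Ka2} gave an example of rank three. At odd primes, Fan \cite{Fa} disproved Adams' conjecture that detection always holds for connected groups. To our knowledge, detection for $\E_8$ at the prime 2 has been open. There is also a precise conjecture on generators. Mimura and Nishimoto \cite[Conjecture 1.1]{MN} conjectured that $H^*(B\E_8)$ is generated over the Steenrod algebra by the class of degree 4 and the class $w_{128}$ of the adjoint representation, and they proposed a list of 33 ring generators (see also \cite{Ka1}).

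In this paper we answer both questions in the negative. Both answers come from one subgroup in Yu's list, a group $Z$ of rank 5 whose centralizer $P$ has order $2^{15}$. Passing to centralizers by Lannes' functor is a method of \cite{HLS} and \cite{Ku}. For $P$ we start from the transgressions that Quillen \cite{Q2} used for extraspecial groups. Here they are far from a regular sequence. We treat the spectral sequence as one of coherent sheaves on the Grassmannian of planes in 5-space, and compute the cohomology of these sheaves.

The paper is organized as follows. Section 2 describes $P$ and its spectral sequence. Section 3 determines the associated sheaves, and Section 4 computes the cohomology groups that we need. Sections 5 and 6 prove the following two theorems.

\begin{thm}\label{T1}
The ring $H^*(B\E_8;\mathbb{F}_2)$ is not detected on the centralizers of the elementary abelian 2-subgroups of rank 6. In particular, it is not detected on elementary abelian 2-subgroups, and it has non-zero nilpotent elements.
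\end{thm}

\begin{thm}\label{T2}
There is a proper subalgebra of $H^*(B\E_8;\mathbb{F}_2)$ which is closed under the Steenrod operations and contains all classes of degree at most 136 and all Stiefel--Whitney classes of all real representations. In particular, the conjecture of Mimura and Nishimoto is false.
\end{thm}

We do not determine the whole ring, nor the least degrees in which these new classes occur.

\smallskip
{\it Notations.} Let $k=\mathbb{F}_2$ and $G=\E_8$. Cohomology of spaces has coefficients in $k$. Let $V=k^5$, with basis $e_1,\dots,e_5$, and identify $\Lambda^5V=k$. For $\omega\in\Lambda^2V$, let $\Pf(\omega)\in\Lambda^4V$ be its divided square; the coordinates of $\Pf(\omega)$ are the five Pfaffians of $\omega$.

If $v$ is a vector or multivector with coefficients in a $k$-algebra, $v'$ is obtained by squaring its coordinates. If $R\subset V\otimes\cO$ is a subbundle, $R'\subset V\otimes\cO$ is its Frobenius pull-back. \emph{Rational} means defined over $k$. For a sheaf $\cF$, put $H^i_*(\cF)=\bigoplus_nH^i(\cF(n))$.

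\section{The subgroup $2^{5+10}$}

\subsection{The group}
The group $G$ has an involution $\sigma_2$ with centralizer a half-spin quotient of $\Spin(16)$. Index a basis of $\mathbb{R}^{16}$ by $k^4$. For $I\subset k^4$ of even size, let $\varepsilon_I\in\Spin(16)$ be the product of the corresponding basis vectors. Let $Z\subset G$ be generated by $-1$ and the $\varepsilon_I$ with $I$ an affine hyperplane. This is the group $F'_5$ of \cite[Section 8]{Yu}. It has rank 5, and all its involutions are conjugate to $\sigma_2$.

It is known that $P=C_G(Z)$ is a special group of order $2^{15}$ with center $Z$, and that $N_G(Z)/P\cong\GL_5(k)$ acts naturally on $Z$ (\cite{Gr1}, \cite{CLSS}). Put $\Gamma=P/Z$.

\begin{lemma}\label{group}
There are $\GL_5(k)$-equivariant identifications $\Gamma=\Lambda^2V$ and $Z=\Lambda^4V$ under which the squaring map $\Gamma\to Z$ is $\Pf$.
\end{lemma}

\begin{proof}
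If $I$ is the support of a polynomial function of degree at most 2 on $k^4$, then $\varepsilon_I\in P$. So $\Gamma$ contains the space of such functions modulo affine ones. This is an irreducible 6-dimensional module for $\GL_4(k)$. The only irreducible $\GL_5(k)$-modules of dimension between 6 and 10 are the exterior squares of the natural module and of its dual. We may therefore take $\Gamma=\Lambda^2V$, and $Z$ is $V$ or $\Lambda^4V$.

The stabilizer of an element of $\Lambda^2V$ of rank 2 fixes no non-zero vector in $V$ or in $\Lambda^4V$. The stabilizer of an element $\omega$ of rank 4 fixes none in $V$, and only $\Pf(\omega)$ in $\Lambda^4V$. The squaring map is equivariant and non-zero, so it is $\Pf$.
\end{proof}

Identify $H^1(BZ)$ with $V$ by the wedge product. For $0\neq v\in V$, the quadratic form $v\wedge\Pf$ is the Klein form on $\Lambda^2(V/v)$. Hence the quotient of $P$ by the kernel of the character $v$ of $Z$ is $2^{1+6}_+\times2^4$. So every irreducible real representation of $P$ has dimension 1 or 8. Choose one, $W_i$, of dimension 8 with central character $e_i$, and put $\zeta_i=w_8(W_i)$.

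\subsection{Two spectral sequences}
Write $H^*(BZ)=k[z_1,\dots,z_5]$, where $z_i$ corresponds to $e_i$. Write $S=H^*(B\Gamma)=k[x_{ij}]$, where $x_{ij}=x_{ji}$ and $x_{ii}=0$. Put
\[x=\sum_{i<j}x_{ij}\,e_i\wedge e_j,\qquad \iota_ix=\sum_jx_{ij}e_j .\]
Then $\iota_ix\wedge\Pf(x)=0$. For a vector $v=\sum v_ie_i$ with coefficients in a $k$-algebra, put
\[v[j]=\sum_iv_iz_i^{2^j},\qquad\text{so that}\qquad v[j]^2=v'[j+1].\]

The spectral sequence of $BP\to B\Gamma$ has $E_2=S\otimes k[z]$. The total Steenrod square of $x$ is $x+x'$. By Lemma \ref{group} and Kudo's theorem, the classes $z_i,z_i^2,z_i^4$ are transgressive, and
\begin{equation}\label{diff}
d_2v[0]=v\wedge\Pf(x),\quad d_3v[1]=v\wedge x\wedge x',\quad d_5v[2]=v\wedge x\wedge x''.
\end{equation}

Give $B\Gamma=(\mathbb{RP}^\infty)^{10}$ its product cell structure, and let $B_p\subset BP$ be the part over the $p$-skeleton. Let $F^p$ be the kernel of $H^*(BP)\to H^*(B_{p-1})$. A class in $H^*(B_p,B_0)$ with $p\geq1$, or in $F^1$, has a \emph{leading term} in $H^*(B_1,B_0)=S_1\otimes k[z]$. Since $B_1/B_0$ is a wedge of suspensions of $BZ_+$, Steenrod operations act on leading terms through the factor $k[z]$.

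\begin{lemma}\label{perm}
The elements $(\iota_ix)[j]$ are permanent cycles.
\end{lemma}

\begin{proof}
The element $(\iota_ix)[0]$ is a $d_2$-cycle in $E_2^{1,1}$, so it is permanent. Applying $\Sq^1,\Sq^2,\Sq^4,\dots$ in turn gives the others.
\end{proof}

The class $\zeta_i$ restricts to $z_i^8$. Hence $\zeta_1,\dots,\zeta_5$ is a regular sequence in $H^*(BP)$ (\cite{Du}, \cite{BH}). Let $X$ be the product of the unit spheres of the $W_i$. Then $Z$ acts freely on $X$, with quotient $(\mathbb{RP}^7)^5$. By the Gysin sequences,
\[M:=H^*_\Gamma(X/Z)=H^*_P(X)=H^*(BP)/(\zeta_1,\dots,\zeta_5).\]
The Serre spectral sequence converging to $M$ has
\[E_2=S\otimes A,\qquad A=k[z]/(z_1^8,\dots,z_5^8).\]
The first spectral sequence maps to this one, so (\ref{diff}) and Lemma \ref{perm} hold in it too. In Sections 3--5 we use this second spectral sequence.

\section{Sheaves on the Grassmannian}

Each row $E_r^{*,q}$ is a graded $S$-module, and so defines a sheaf $\cE_r^q$ on $\bbP^9=\operatorname{Proj}S$. Put $\cE_r=\bigoplus_q\cE_r^q$. Let $\cZ_r$ and $\cB_r$ be the kernel and the image, in $\cE_r$, of the derivation $d_r:\cE_r^q\to\cE_r^{q-r+1}(r)$.

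The Pfaffians define the Grassmannian $\bbG\subset\bbP^9$ of planes in $V$. Let $R\subset V\otimes\cO_{\bbG}$ be the tautological bundle, so that $\Lambda^2R=\cO(-1)$ and $R^\vee=R(1)$. The vectors $\iota_ix$ generate $R(1)$. By Lemma \ref{perm}, all differentials vanish on $R[j]=\{v[j]:v\in R\}$.

\subsection{Preliminaries}

\begin{lemma}\label{koszul}
Let $s:V\otimes\cO\to L$ be a non-zero map to a line bundle on a smooth variety. Consider the Koszul complex of $s$ on $\Lambda^\bullet V\otimes\cO$.
\begin{itemize}
\item[(1)] Suppose the zero scheme $D$ of $s$ is smooth. Restriction of cycles to $D$ identifies the homology with the exterior algebra on the kernel of the derivative of $s$ in $V\otimes\cO_D$.
\item[(2)] Suppose a map $\Sigma\to V\otimes\cO$ from a bundle of rank 4 is killed by $s$, and is the inclusion of a subbundle outside codimension 2. Then the sheaf of cycles is $\Lambda^\bullet\Sigma$.
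\end{itemize}
\end{lemma}

\begin{proof}
For (1), choose a local basis in which $s$ is a regular sequence followed by zeros. For (2), where $\Sigma$ is a subbundle, $s$ is locally a non-zero function times the projection to $V/\Sigma$, and the claim is clear. It extends everywhere because both sheaves are reflexive.
\end{proof}

\begin{lemma}\label{bott}
On $\bbG$ the following hold.
\begin{itemize}
\item[(1)] $H^i_*(\cO)=H^i_*(R)=0$ for $1\leq i\leq5$.
\item[(2)] $H^1_*(\Sym^mR)=H^2_*(\Sym^mR)=0$. The group $H^3(\Sym^mR(n))$ vanishes for $n\geq m-3$, and equals $H^0(\bbP^4,\cO(m-3))$ for $n=m-4$.
\item[(3)] $H^1(R'(n))=0$ for $n\neq1$, and $H^2_*(R')=0$. The group $H^3(R'(n))$ embeds in $H^3(\Sym^2R(n))$.
\end{itemize}
\end{lemma}

\begin{proof}
On the flag variety $\bbP(R)$, let $\ell\subset R$ be the tautological line and put $\lambda=R/\ell$. Then $\Sym^mR(n)$ has the same cohomology as $\ell^{-n}\otimes\lambda^{m-n}$. For $n\geq m$ there is no higher cohomology, by Kempf's vanishing theorem \cite[II.4.5]{Ja}. Otherwise project to $\bbP^4$ by $\ell$. The bundle has degree $n-m$ on the fibres $\bbP^3$. So all direct images vanish if $-3\leq n-m<0$, and only the third is non-zero if $n-m\leq-4$. For $n=m-4$ it is $\cO(n+1)$. This proves (2), and (1) follows by Serre duality.

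For (3), use the sequence $0\to R'\to\Sym^2R\to\cO(-1)\to0$, where $vw$ maps to $v\wedge w$. It sends $(\iota_ix)(\iota_jx)$ to $x_{ij}$, so its twist by $n\geq2$ is surjective on sections.
\end{proof}

Let $Y\subset\bbG$ be the zero scheme of $x\wedge x'$, that is, of the $2\times2$ minors of $R\to V/R'$. Let
\[\hY=\{(\ell,R):\ell\subset R\cap R'\}\subset\bbP(R),\]
with its projections $\pi:\hY\to\bbG$ and $\varpi:\hY\to\bbP^4$.

\begin{lemma}\label{resolution}
The scheme $\hY$ is smooth and irreducible of dimension 4. Outside the rational points of $\bbG$, the map $\pi$ is an isomorphism onto $Y$. The fibre of $\varpi$ over each of the 31 rational points $e$ is a divisor $D_e\cong\bbP^3$, and $\varpi$ is finite elsewhere. For $m\geq0$, the higher direct images of $\lambda^m$ under $\pi$ vanish, and $\Sym^mR\to\pi_*\lambda^m$ is surjective.
\end{lemma}

\begin{proof}
The scheme $\hY$ is the zero scheme of $\ell\to V/R'$. Since $R'$ has zero derivative and $\ell$ moves freely, this section is transversal. If $\ell=\langle b'\rangle$ is not rational, then $R=\langle b,b'\rangle$. If $\ell=e$ is rational, then $R$ is any plane containing $e$. So the fibres of $\varpi$ are connected, and $\hY$ is irreducible. Where $R\neq R'$, the map $R\to V/R'$ has rank at least 1, which gives the claim on $\pi$.

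The ideal of $\hY$ in $\bbP(R)$ is a quotient of $(V/R')^\vee\otimes\ell$. On the fibres of $\bbP(R)\to\bbG$, both $\lambda^m$ and $\ell\otimes\lambda^m$ have degree at least $-1$. The last assertions follow, as these fibres have dimension 1.
\end{proof}

\subsection{The differentials $d_2$ and $d_3$}

\begin{prop}\label{d2}
The sheaf $\cE_3$ is the subalgebra of $\cO_{\bbG}\otimes A$ generated by $R[0]$ and the $z_i^2$. The groups $H^1_*$ and $H^2_*$ vanish for both $\cZ_2$ and $\cB_2$.
\end{prop}

\begin{proof}
The complex $\cE_2$ is the Koszul complex of $\Pf(x)$ tensored with $k[z^2]/(z^8)$. The derivative of $v\wedge\Pf$ at $x\in\bbG$ is $\omega\mapsto v\wedge x\wedge\omega$, which vanishes exactly when $v\in R$. By Lemma \ref{koszul}(1), the Koszul homology is $\cO_{\bbG},R,\Lambda^2R$ in degrees $0,1,2$. This gives the first claim.

Let $\mathsf{Z}_j,\mathsf{B}_j$ be the Koszul cycles and boundaries. For $1\leq i\leq7$ we have $H^i_*(\mathsf{B}_j)\cong H^{i+1}_*(\mathsf{Z}_{j+1})$, and $\mathsf{Z}_j=\mathsf{B}_j$ for $j\geq3$. Descend on $j$, using Lemma \ref{bott}(1). The groups $H^i_*(\mathsf{Z}_j)$ and $H^i_*(\mathsf{B}_j)$ vanish for $1\leq i\leq5$ if $j\geq2$, for $1\leq i\leq4$ if $j=1$, and for $1\leq i\leq3$ if $j=0$.
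\end{proof}

\begin{prop}\label{d3}
The scheme $Y$ is integral, and $\cE_4$ is the subalgebra of $\cO_Y\otimes A$ generated by $R[0]$, $R[1]$ and the $z_i^4$. Moreover,
\begin{itemize}
\item[(1)] $H^0(\cB_3(n))=0$ for $n\leq2$;
\item[(2)] $H^2(\cB_3(n))=0$ for $n\geq4$;
\item[(3)] $H^2(\cB_3^{16}(3))$ is a subquotient of the $\GL_5(k)$-module $\Lambda^3V$.
\end{itemize}
\end{prop}

Here $\GL_5(k)$ acts on $\cO\otimes A$. It need not act on $X$, but it preserves the subalgebras above and the formulas (\ref{diff}).

\begin{proof}
Let $u,v$ be a local basis of $R$. Then $\cE_3$ is free over $\cO\otimes k[z^2]/(z^8)$ on the cycles $1$, $u[0]$, $v[0]$, $u[0]v[0]$. So it is locally a sum of copies of the Koszul complex of $x\wedge x'$. By Lemma \ref{koszul}(2), the Koszul cycles are $\Lambda^\bullet(R\oplus R')$.

The Koszul homology therefore has projective dimension at most 2. It is supported on $Y$, which is irreducible of codimension 2, so it has no embedded points. Since $Y$ is generically smooth, it is integral. By Lemma \ref{koszul}(1) at the generic point, $\cE_4$ embeds in $\cO_Y\otimes A$.

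A product of elements $w[1]$, with $w$ in $R$ or $R'$, is a cycle. It equals the corresponding exterior product up to terms in which two factors $z_i^2$ have merged into $z_i^4$. Also $R'[1]$ is spanned by squares of elements of $R[0]$. Hence $\cZ_3$, and so $\cE_4$, has the stated generators. We also see that $\cZ_3^q$ has an equivariant filtration with quotients
\[\Lambda^iR\otimes\Lambda^jR\otimes\Lambda^lR'\otimes\Lambda^mV,\qquad i+2j+2l+4m=q.\]
Apart from the factor $\Lambda^mV$, each quotient is a twist of $\cO$ or $R$, or one of
\[R\otimes R(-t),\quad R'(-t)\quad(t=0,1,2),\qquad R\otimes R'(-t)\quad(t=0,1),\qquad R\otimes R\otimes R'.\]
Now $R\otimes R'\cong\Sym^3R$, and $R\otimes\Sym^aR$ is an extension of $\Sym^{a+1}R$ by $\Sym^{a-1}R(-1)$. So Lemma \ref{bott} gives $H^1(\cZ_3(n))=0$ for $n<0$, and $H^3(\cZ_3(n))=0$ for $n\geq1$. For $q=18$ and $n=0$, the index $i$ is even. The only quotient with non-zero $H^3$ then has $(i,j,l,m)=(2,1,1,3)$, and its $H^3$ is $H^3(\Sym^3R(-1))\otimes\Lambda^3V=\Lambda^3V$.

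Finally, consider
\[0\to\cZ_3^{q+2}(n-3)\to\cE_3^{q+2}(n-3)\to\cB_3^q(n)\to0.\]
The middle term has no $H^2$, and has no sections when $n\leq2$. This gives (1)--(3).
\end{proof}

\subsection{The remaining differentials}
Let $\widehat{\cZ}$ be the subalgebra of $\cO_{\hY}\otimes A$ generated by $R[0]$, $R[1]$, $R[2]$. Let $\Sigma$ be the kernel of $x\wedge x'':V\otimes\cO_{\hY}\to\cO_{\hY}(5)$.

\begin{prop}\label{d5}
The sheaf maps $d_4$ and $d_r$, $r>5$, vanish. We have $\cZ_5=\pi_*\widehat{\cZ}$, and the higher direct images of $\widehat{\cZ}$ under $\pi$ vanish. Let $u,v$ be a local basis of $R$ on $\hY$ with $u\in\ell$. Then $\Sigma$ is free on $u'',v'',v',v$, and $\widehat{\cZ}$ is free on the monomials
\begin{equation}\label{basis}
u[0]^i\,v[0]^j\,v[1]^l\,v[2]^m,\qquad i,j<8,\quad l<4,\quad m<2.
\end{equation}
\end{prop}

\begin{proof}
The generators of $\cE_4$ are $d_4$-cycles, so $d_4=0$.

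Since $u\in R'$, the element $u[1]$ is a combination of $u[0]^2$ and $v[0]^2$, and $u[2]$ is a combination of $u[1]^2$ and $v[1]^2$. So the monomials (\ref{basis}) span $\widehat{\cZ}$. At a general point we may take $u=b'$ and $v=b$. There each of the families $(u,v)$, $(u',v',v)$, $(u'',v'',v',v)$ is linearly independent. Writing the exponents in binary, we see that the monomials are independent.

In the same way, let $\widehat{\cE}\subset\cO_{\hY}\otimes A$ be generated by $R[0]$, $R[1]$ and the $z_i^4$. It is free over $\cO\otimes k[z^4]/(z^8)$ on the monomials $u[0]^iv[0]^jv[1]^l$ with $i,j<4$ and $l<2$.

Filter $\widehat{\cE}$ and $\widehat{\cZ}$ by the numbers of factors $v[1]$ and $v[2]$. Each quotient is a power $\lambda^a$, $a\geq0$, tensored with a vector bundle pulled back from $\bbG$. By Lemma \ref{resolution}, the higher direct images vanish, and the direct images are generated by products of the given generators. Thus $\pi_*\cO_{\hY}=\cO_Y$ and $\pi_*\widehat{\cE}=\cE_4$, and $\pi_*\widehat{\cZ}$ is the subalgebra of $\cE_4$ generated by the $R[j]$.

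The derivation $d_5$ kills $R[0]$ and $R[1]$. So it extends to $\widehat{\cE}$, locally as a sum of Koszul complexes of $x\wedge x''$. At a general point, $u'',v'',v',v$ span $\langle b,b',b'',b'''\rangle$, which is the kernel of $x\wedge x''$. Outside the divisors $D_e$, these vectors are dependent only when $b$ lies in a rational 3-dimensional subspace, which happens in codimension 2. At a general point of $D_e$ they are $e,v'',v',v$, and are independent.

By Lemma \ref{koszul}(2), these four vectors form a basis of $\Sigma$, and the Koszul cycles are $\Lambda^\bullet\Sigma$. Since
\[u''[2]=u[0]^4,\qquad v''[2]=v[0]^4,\qquad v'[2]=v[1]^2,\]
the cycles of $\widehat{\cE}$ are exactly $\widehat{\cZ}$. Hence $\cZ_5=\pi_*\widehat{\cZ}$. It is generated by the $R[j]$, so all later differentials vanish.
\end{proof}

\section{Cohomology of the cycles}

\subsection{An inseparable double cover}
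Let $b_1,\dots,b_5$ be coordinates on $\bbP^4$, and let $U$ be the complement of the 31 rational points. Define
\[\rho:U\to\hY\setminus\textstyle\bigcup D_e,\qquad\rho(b)=(\langle b'\rangle,\langle b,b'\rangle).\]
This is a base change of the Frobenius map $\bbP(R)\to\bbP(R')$, so it is finite and flat of degree 2. It pulls $\cO(1)$ back to $\cO(3)$ and $x$ back to $b\wedge b'$. The composite $\varpi\rho$ is the Frobenius map, which is the identity on the underlying topological space.

The derivation $Q=\sum b_i^2\,\partial/\partial b_i$ satisfies $Q^2=0$, and it kills $b'$ and $b\wedge b'$. It is non-zero on the function field of $\bbP^4$, so its kernel there is the function field of $\hY$.

Put $\gamma=b'[0]$ and $\beta_j=b[j]$. By Proposition \ref{d5}, the pull-backs of $\widehat{\cZ}$ and $\Sigma$ come from the free $k[b]$-modules
\begin{align*}
\Omega&=k[b][\gamma,\beta_0,\beta_1,\beta_2]/(\gamma^8,\beta_0^8,\beta_1^4,\beta_2^2)\subset k[b]\otimes A,\\
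\Omega_\Sigma&=k[b]\langle b,b',b'',b'''\rangle\subset k[b]\otimes V.
\end{align*}
We grade them by the degree in $b$, which we call the \emph{weight}. Thus $\beta_j$ has weight 1 and $\gamma$ has weight 2. We have
\[Q\gamma=0,\qquad Q\beta_0=\gamma,\qquad Q\beta_1=\beta_0^2,\qquad Q\beta_2=\beta_1^2.\]

Let $(\mathcal{V},\Xi)$ be $(\widehat{\cZ},\Omega)$ or $(\Sigma,\Omega_\Sigma)$. Let $\widetilde\Xi_d$ be the sheaf on $\bbP^4$ of sections of $\Xi$ of weight $d$. Consider the sheaves of abelian groups
\[\cF_n=\varpi_*\mathcal{V}(n),\qquad\cK_n=\ker(Q:\widetilde\Xi_{3n}\to\widetilde\Xi_{3n+1}).\]

\begin{lemma}\label{descent}
\begin{itemize}
\item[(1)] $\cF_n$ is a subsheaf of $\cK_n$, and the quotient is supported on the rational points.
\item[(2)] $H^j(\hY,\mathcal{V}(n))=H^j(\cF_n)$ for $j\leq2$.
\item[(3)] $H^0(\cK_n)$ is the space of $Q$-cycles of $\Xi$ of weight $3n$. For $j=1,2$, the group $H^j(\cK_n)$ is the $Q$-homology of $\Xi$ in weight $3n+j$.
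\item[(4)] For $\mathcal{V}=\Sigma$, a germ of $\cK_n$ at a rational point $e$ lies in $\cF_n$ if its five coordinates vanish to order at least $n$ at $e$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Over $U$, the sections of $\mathcal{V}(n)$ are the $Q$-invariant sections of its pull-back. Sections of the vector bundle $\widetilde\Xi_{3n}$ extend across the missing points.

(2) The bases in Proposition \ref{d5} show that $\mathcal{V}$ is filtered by line bundles. Line bundles on $D_e\cong\bbP^3$ have no $H^1$ or $H^2$. So $R^1\varpi_*$ and $R^2\varpi_*$ of $\mathcal{V}(n)$ vanish, by the theorem on formal functions.

(3) We have $Q(b_i^{-1}f)+b_i^{-1}Qf=f$. Hence $\widetilde\Xi_{3n}\to\widetilde\Xi_{3n+1}\to\cdots$ is a resolution of $\cK_n$. Its terms are sums of line bundles on $\bbP^4$, and so have no $H^1$ or $H^2$.

(4) Take $e=e_1$. As $t\to0$, the point $\rho(e+tw)$ tends to $(e,\langle e,w\rangle)$. So the order of vanishing at $e$, as a valuation of the function field of $\hY$, is centred at the generic point of $D_e$. The coordinate $x_{12}$ has order 1 at $e$ and does not vanish on $D_e$. Hence the coordinates of the germ, divided by $x_{12}^n$, have no pole along $D_e$.
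\end{proof}

For $0\leq l<m$, put $x[l,m]=\sum_{i\neq j}x_{ij}z_i^{2^l}z_j^{2^m}$. We shall need the 28 elements
\begin{equation}\label{28}
x_{ij},\qquad(\iota_ix)[l]\quad(0\leq l\leq2),\qquad x[l,m]\quad(0\leq l<m\leq2),
\end{equation}
and one more,
\[\kappa=\sum_{i<j}x_{ij}z_i^4z_j^4 .\]

\begin{prop}\label{cycles}
\begin{itemize}
\item[(1)] $H^2_*(\cZ_5)=0$.
\item[(2)] The $\GL_5(k)$-module $H^1(\cZ_5^{16}(3))$ has the trivial module as a quotient.
\item[(3)] $H^0(\cZ_5^q(n))=0$ for $n\leq2$ and $q\geq17$.
\item[(4)] $H^0(\cZ_5)=k$, and $H^0(\cZ_5(1))$ lies in the span of $\kappa$ and the elements (\ref{28}).
\end{itemize}
\end{prop}

\begin{proof}
The $Q$-homology of $k[b]$ is $k$. As a complex, $\Omega$ is the tensor product of $k[b]$ with the three complexes
\[\langle1,\beta_0\rangle\otimes k[\gamma]/(\gamma^8),\qquad\langle1,\beta_1\rangle\otimes k[\beta_0^2]/(\beta_0^8),\qquad\langle1,\beta_2\rangle\otimes k[\beta_1^2]/(\beta_1^4).\]
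So the $Q$-homology of $\Omega$ has as a basis the squarefree products of
\[\beta_0\gamma^7,\qquad\beta_1\beta_0^6,\qquad\beta_2\beta_1^2.\]
These have weights $15,7,3$, and each has degree 8 in $z$. The weights that occur are $0,3,7,10,15,18,22,25$. None is congruent to 2 modulo 3, and the class of weight 10 has degree 16 in $z$.

By Proposition \ref{d5} and Lemma \ref{descent}, the group $H^1(\cZ_5(n))$ maps onto $H^1(\cK_n)$, and $H^2(\cZ_5(n))=H^2(\cK_n)$. This gives (1) and (2).

Sections of $\cZ_5(n)$ are $Q$-cycles of weight $3n$. A monomial of weight at most 6 has degree at most 12 in $z$, the extreme case being $\beta_2\beta_1^3\beta_0^2$. This gives (3). The cycles of weight 3 are spanned by $Q(b_ib_j)$, $Q(b_i\beta_l)$, $Q(\beta_l\beta_m)$ and $\beta_2\beta_1^2$. These are the pull-backs of the elements (\ref{28}) and of $\kappa$, which gives (4).
\end{proof}

\subsection{Relations of degree 10}
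Let $J\subset S$ be the ideal generated by the coordinates of $\Pf(x)$, $x\wedge x'$ and $x\wedge x''$.

\begin{lemma}\label{interp}
$H^1(\hY,\Sigma(5))=0$.
\end{lemma}

\begin{proof}
The $Q$-homology of $\Omega_\Sigma$ is spanned by $b''$ and $b'''$, of weights 4 and 8. So $H^1(\cK_5)=0$, and we must show that $H^0(\cK_5)$ maps onto $\cK_5/\cF_5$.

Every germ of $\cK_5$ at a rational point $e$ is $Qf$, for a germ $f$ of weight 14. If $f$ vanishes to order at least 4, then $Qf$ vanishes to order at least 5. Indeed, take $e=e_1$. The term of order 4 is $b_1^{10}$ times a quartic in $b_2,\dots,b_5$, and $Q(b_1^{10})=0$. By Lemma \ref{descent}(4), it therefore suffices to prove the following: \emph{any germs of weight 14 at the 31 points agree, modulo terms of order at least 4, with one element of $\Omega_\Sigma$.}

Call $(m,d)$ \emph{good} if the forms of degree $d$ which vanish to order at least $m$ at all 31 points can have any prescribed terms of order $m$ there. The form $b_1\prod_{i>1}(b_1+b_i)$ is non-zero at exactly one rational point, so $(0,5)$ is good. At a rational point $e$, the form $b\wedge b'$ vanishes and has linear term $e\wedge w$, where $w\in V/e$ is the local coordinate. Multiplying by linear forms, or by coordinates of $b\wedge b'$, we see that if $(m,d)$ is good then so are $(m,d+1)$ and $(m+1,d+3)$.

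The pair $(1,7)$ is also good. Consider the products of quartics with coordinates of $b\wedge b'$. A functional that kills their linear terms is a family $w_e\in V/e$ with $\sum_eg(e)\,e\wedge w_e=0$ for all quartics $g$. Quartics give all functions on the 31 points with sum zero. So $e\wedge w_e$ is independent of $e$. It is then divisible by every $e$, and so it is zero.

Now take $e=e_1$, $b_1=1$ and $b=e+w$. Near $e$, the module $\Omega_\Sigma$ has the basis $b$, $b+b'$, $b'+b''$, $b''+b'''$. The lowest terms of these vectors are $e,w,w',w''$. They have orders $0,1,2,4$ and are independent over $k[w]$. So the lowest term of a germ of order at most 3 is a combination of $e,w,w'$ over $k[w]$. These three are the lowest terms of
\[b,\qquad b_1b'+b_1^2b,\qquad b_1^2b''+b_1^4b',\]
which have weights $1,3,6$ and vanish to orders at least $0,1,2$ at every rational point. The pairs $(m,13)$ for $m\leq3$, $(m,11)$ for $m\leq2$, and $(m,8)$ for $m\leq1$ are good. Hence we can match the given germs order by order, and one point at a time.
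\end{proof}

\begin{prop}\label{ten}
Every element of $S_{10}$ which vanishes in $H^*(BP)$ lies in $J$.
\end{prop}

\begin{proof}
Let $\Phi$ be such an element. It vanishes in $M$, so it is a boundary in the spectral sequence. By Propositions \ref{d2}, \ref{d3} and \ref{d5}, it is a section of the ideal sheaf defined by $J$.

On $Y$, the kernel of $x\wedge x''$ is $\pi_*\Sigma$, and $H^1(Y,\pi_*\Sigma(5))=0$ by Lemma \ref{interp}. So $\Phi|_Y=g\wedge x\wedge x''$ for some $g\in V\otimes H^0(\cO_Y(5))$. On $\bbG$ we have the exact sequence
\[0\to R\oplus R'\to V\otimes\cO\to\mathcal{I}_Y(3)\to0.\]
By Lemma \ref{bott}, $H^1(\mathcal{I}_Y(5))=0$, so $g$ lifts to $V\otimes S_5$. The same lemma gives $H^1((R\oplus R')(7))=0$. Hence $\Phi-g\wedge x\wedge x''$ equals $h\wedge x\wedge x'$ on $\bbG$, for some $h\in V\otimes S_7$. The ideal of $\bbG$ is generated by the Pfaffians, so $\Phi\in J$.
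\end{proof}

\section{Nilpotent classes}

\begin{prop}\label{torsion}
The module $M$ has a non-zero element of degree 20 which is killed by a power of the ideal $S_+$.
\end{prop}

\begin{proof}
Let $(C,d)$ be the cochain complex of a finite $\Gamma$-CW structure on $X/Z$. Let $g_{ij}$ be the basis of $\Gamma$ dual to the $x_{ij}$. The free $S$-module $S\otimes C$, with differential
\[\delta=1\otimes d+\sum_{i<j}x_{ij}\otimes(g_{ij}+1),\]
computes $M$ as an $S$-module. Its filtration by the degree in $S$ gives our spectral sequence (cf.\ \cite[Chapter 1]{AP}).

Let $\mathbf{Z}$ be the sheaf on $\bbP^9$ associated with the module of cocycles. The cohomology sequence of $\delta$ identifies $H^1(\mathbf{Z}(19))$ with the saturation of the module of coboundaries modulo the coboundaries, in degree 20. This is the $S_+$-torsion of $M^{20}$. So we must show that $H^1(\mathbf{Z}(19))\neq0$.

Let $\mathbf{Z}_q\subset\mathbf{Z}(19)$ be the subsheaf of cocycles with components in $C^{\leq q}$. Then $\mathbf{Z}_q/\mathbf{Z}_{q-1}=\cP^q(19-q)$, where $\cP^q\subset\cO\otimes C^q$ is the sheaf of permanent cycles. We have $d_1=0$, since $\Gamma$ acts trivially on $A$. By Proposition \ref{d5}, the sheaf $\cP^q$ has a filtration whose quotients are, from the bottom,
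\[\cO\otimes dC^{q-1},\qquad\cB_2^q,\qquad\cB_3^q,\qquad\cZ_5^q.\]
We make three observations.

(a) \emph{$H^1(\cP^{16}(3))\neq0$.} The top two quotients form an equivariant extension, with connecting map
\[H^1(\cZ_5^{16}(3))\to H^2(\cB_3^{16}(3)).\]
The source has a trivial composition factor, by Proposition \ref{cycles}(2). The target has none, by Proposition \ref{d3}(3), because $\Lambda^3V$ is irreducible and non-trivial. So the kernel is non-zero. Its elements lift to $H^1(\cP^{16}(3))$, as the bottom two quotients have no $H^2$.

(b) \emph{$H^2(\cP^q(19-q))=0$ for $q\leq15$.} This holds for each of the four quotients, by Propositions \ref{d2}, \ref{d3}(2) and \ref{cycles}(1).

(c) \emph{For $q\geq17$, every section of $\cP^q(19-q)$ lifts to $\mathbf{Z}_q$.} The top two quotients have no sections in this twist, by Propositions \ref{d3}(1) and \ref{cycles}(3). Since $H^1_*(\cZ_2)=0$, a section of $\cB_2^q(19-q)$ is a $d_2$-boundary of an element of $S\otimes A$. So every section of $\cP^q(19-q)$ is the top component of a coboundary in $S\otimes C$.

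By (b), $H^2(\mathbf{Z}_{15})=0$. Then (a) gives $H^1(\mathbf{Z}_{16})\neq0$. By (c), the map $H^1(\mathbf{Z}_{q-1})\to H^1(\mathbf{Z}_q)$ is injective for $q\geq17$. Hence $H^1(\mathbf{Z}(19))\neq0$.
\end{proof}

We now quote two general results.

The first is due to Green \cite{Gn} (see also \cite[Section 2]{Ku}). Let $H$ be a finite 2-group whose center has rank $c$. If $H^*(BH)$ has depth exactly $c$, then it is not detected on the centralizers of the elementary abelian subgroups of rank greater than $c$.

The second is due to Lannes (\cite{La}, \cite[Chapter 3]{Sch}). The left adjoint $T_Z$ of $H^*(BZ)\otimes-$ on unstable modules is exact. For a compact Lie group $H$ there is a natural isomorphism
\begin{equation}\label{lannes}
T_ZH^*(BH)\cong\prod_\varphi H^*(BC_H(\varphi)).
\end{equation}
Here $\varphi$ runs over the conjugacy classes of homomorphisms $Z\to H$, and the projections are adjoint to the maps induced by $Z\times C_H(\varphi)\to H$.

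\begin{proof}[Proof of Theorem \ref{T1}]
The ring $M$ is finite over $S$, so it has depth 0 by Proposition \ref{torsion}. Hence $H^*(BP)$ has depth exactly 5. By Green's theorem, it is not detected on the centralizers of the elementary abelian subgroups of rank at least 6.

Suppose that $H^*(BG)\to\prod_EH^*(BC_G(E))$ is injective, where $E$ runs over the finitely many classes of elementary abelian subgroups of rank 6. Apply $T_Z$, and consider the factor $H^*(BP)$ of (\ref{lannes}) which belongs to the inclusion of $Z$. It injects into the product of those factors which belong to homomorphisms $Z\to C_G(E)$ conjugate in $G$ to the inclusion. After conjugation, each component of this map is the restriction to a subgroup $C_P(EZ)$, where $EZ$ is elementary abelian of rank at least 6. This is a contradiction.

Every maximal elementary abelian 2-subgroup of $G$ has rank 8 or 9, and so lies in some $C_G(E)$. A non-zero class in the kernel therefore vanishes on all elementary abelian subgroups. It is nilpotent by \cite{Q1}.
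\end{proof}

\section{Generators}

In this section we return to the spectral sequence of $BP\to B\Gamma$. Let $N\subset S_1\otimes k[z]$ be the $k[z^8]$-module generated by the 28 elements (\ref{28}). These elements and $\kappa$ have all exponents of $z$ less than 8, and only $\kappa$ has degree 8 in $z$. So the sum $N+k[z^8]\kappa$ is direct.

\subsection{A new class of degree 9}

\begin{prop}\label{kappa}
There is a class in $F^1H^9(BP)$ with leading term $\kappa$.
\end{prop}

\begin{proof}
Put $\kappa_0=\sum_{i<j}x_{ij}z_iz_j$. Then
\[d_2\kappa_0=\sum_jz_j\,(\iota_jx\wedge\Pf(x))=0.\]
So there is a class $u\in H^3(B_3,B_0)$ with leading term $\kappa_0$. Its coboundary lies in $H^4(BP,B_3)=S_4$; call it $\Theta$. The class $\Sq^4\Sq^2u\in H^9(B_3,B_0)$ has leading term $\kappa$. Its coboundary is the image of $\Phi=\Sq^4\Sq^2\Theta\in S_{10}$ in $H^{10}(BP,B_3)$.

Being a coboundary, $\Phi$ vanishes in $H^*(BP)$. By Proposition \ref{ten}, $\Phi=\sum g_af_a$, where the $f_a$ are the generators of $J$ and each $g_a$ has degree at least 5. Each $g_a$ defines a class in $H^*(BP,B_3)$, and each $f_a$ is zero in $H^*(BP)$. So $\Phi$ is zero in $H^{10}(BP,B_3)$. Therefore $\Sq^4\Sq^2u$ extends to $H^9(BP,B_0)$.
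\end{proof}

Multiplication $\mu:Z\times P\to P$ is a homomorphism over $\Gamma$. So
\[\mu^*:H^*(BP)\to H^*(BZ)\otimes H^*(BP)\]
preserves the filtration $F^p$. On the columns $p=0,1$ it acts by the substitution $z\mapsto z+t$, where $k[t]$ denotes the first factor.

\begin{lemma}\label{columns}
We have $E_\infty^{0,*}=k[z^8]$ and $E_\infty^{1,*}\subset N\oplus k[z^8]\kappa$.
\end{lemma}

\begin{proof}
Let $f\in E_\infty^{p,*}\subset S_p\otimes k[z]$, where $p=0$ or $1$. Write $f=\sum_\alpha z^{8\alpha}f_\alpha$, where all exponents of $z$ in $f_\alpha$ are less than 8. The coefficient of $t^{8\alpha}$ in $f(z+t)$ lies in $E_\infty^{p,*}$, and it is congruent to $f_\alpha$ modulo $(z_1^8,\dots,z_5^8)$. So $f_\alpha$ is a permanent cycle in the spectral sequence for $M$, and defines a section of $\cZ_5(p)$. No non-zero linear form vanishes on $Y$, so Proposition \ref{cycles}(4) gives the two inclusions. The $z_i^8$ survive, being the restrictions of the $\zeta_i$.
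\end{proof}

\subsection{A proper unstable subalgebra}
Put
\[\cH=k[\zeta_1,\dots,\zeta_5]+\{u\in F^1:\text{the leading term of }u\text{ lies in }N\}.\]

\begin{lemma}\label{subalgebra}
The set $\cH$ is a proper subalgebra of $H^*(BP)$. It contains all classes of degree at most 8 and all Stiefel--Whitney classes of real representations. It is closed under the Steenrod operations, and $\mu^*\cH\subset H^*(BZ)\otimes\cH$.
\end{lemma}

\begin{proof}
It is a subalgebra because $F^1\cdot F^1\subset F^2\subset\cH$ and $N$ is a $k[z^8]$-module. The ring $k[\zeta]$ meets $F^1$ trivially, so the class of Proposition \ref{kappa} is not in $\cH$.

By Lemma \ref{columns}, $\cH$ contains all classes of degree at most 8. It then contains all Stiefel--Whitney classes, since the irreducible real representations have dimension at most 8. In particular it contains $\Sq^a\zeta_i=w_a(W_i)\zeta_i$, and all components of $\mu^*\zeta_i$.

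The module $N$ contains $(\iota_ix)[l]$ for all $l$. It also contains $x[l,m]=\sum_jz_j^{2^m}(\iota_jx)[l]$ for all $l<m$, while the same sum vanishes for $l=m$. Hence $N$ is stable under the Steenrod operations acting on $k[z]$. It is also stable under taking coefficients after the substitution $z\mapsto z+t$. This proves the last two claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\cH_G$ be the set of classes in $H^*(BG)$ whose restriction to $P$ lies in $\cH$. By Lemma \ref{subalgebra}, this is a subalgebra which is closed under the Steenrod operations and contains all Stiefel--Whitney classes.

Suppose that $\cH_G=H^*(BG)$. Then the map induced by $Z\times P\to G$ takes values in $H^*(BZ)\otimes\cH$. Its adjoint $T_ZH^*(BG)\to H^*(BP)$ then takes values in $\cH$. But this adjoint is surjective, by (\ref{lannes}). So $\cH_G$ is proper.

Finally, let $g\in H^d(BG)$ with $0<d\leq136$. Its restriction to $Z$ lies in $k[z^8]^{\GL_5(k)}$. The trace of $\sigma_2$ on the adjoint representation is $-8$, so this representation restricts to 8 copies of each non-trivial character of $Z$. By Dickson's theorem, $k[z^8]^{\GL_5(k)}$ is generated by the restrictions of its Stiefel--Whitney classes of degrees $128,192,224,240,248$. After subtracting a multiple of $w_{128}$, we may thus assume that $g|_P\in F^1$.

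By Lemma \ref{columns}, the leading term of $g|_P$ is congruent modulo $N$ to $c\kappa$, for some $c\in k[z^8]$ of degree $d-9<128$. This leading term is $\GL_5(k)$-invariant, and $N$ is a submodule. A change of basis alters $\kappa$ by an element of $\sum_iS_1z_i^8\subset N$. So $c$ is invariant, and hence $c=0$ or $d=9$. But $H^9(BG)=0$, because $BG$ has the cohomology of $K(\mathbb{Z},4)$ in degrees at most 15. Therefore $c=0$ and $g\in\cH_G$.
\end{proof}

\end{document}
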